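\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dE}{\dim_{\mathcal H}^0}
\newcommand{\dQ}{\dim_{\mathcal H}^\gamma}
\newcommand{\diam}{\operatorname{diam}}

\title{Uniform dimension theorems for Liouville quantum gravity metric ball boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $\gamma$-Liouville quantum gravity (LQG) metric of a whole-plane Gaussian free field, for $\gamma\in(0,2)$. Write $d_\gamma$ for its dimension, $\xi=\gamma/d_\gamma$ and $Q=2/\gamma+\gamma/2$. We prove that almost surely \emph{every} metric ball, whatever its center and radius, has a boundary of Euclidean dimension $2-\xi Q+\xi^2/2$ and LQG dimension $d_\gamma-1$. These values were previously known for a single ball: as essential suprema at a fixed radius (Gwynne), and almost surely for the ball stopped at a fixed point (Gwynne, Pfeffer and Sheffield).

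More generally, almost surely, for every center and every nonempty set of radii of dimension $\beta$, the union of the corresponding spheres has Euclidean dimension $2-(1-\beta)\xi Q+(1-\beta)^2\xi^2/2$ and LQG dimension $d_\gamma-1+\beta$. We also prove uniform results for the thick points on these spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\gamma\in(0,2)$, and let $h$ be a whole-plane Gaussian free field (GFF) with average zero on the unit circle. The $\gamma$-LQG metric $D=D_h$, constructed in \cite{DDDF,GM21}, is the distance function of the formal tensor $e^{\gamma h}(dx^2+dy^2)$. The space $(\C,D)$ has the Euclidean topology and Hausdorff dimension $d_\gamma>2$. Put
\[
\xi=\gamma/d_\gamma,\qquad Q=2/\gamma+\gamma/2 .
\]

Gwynne \cite{Gwy} showed that, for a fixed center and radius, the Euclidean and LQG dimensions of the boundary of a $D$-ball have essential suprema $2-\xi Q+\xi^2/2$ and $d_\gamma-1$. Gwynne, Pfeffer and Sheffield \cite[Theorem 1.7]{GPS} proved that these values are attained almost surely by the ball centered at $0$ with the random radius $D(0,z)$, where $z$ is fixed. Their zero-one law uses confluence of geodesics at the typical point $z$. It leaves open whether there are exceptional radii or centers. As far as we know, the almost sure lower bound was open even for one given deterministic radius.

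We show that there are no exceptions, and we compute the dimensions of the preimage of an arbitrary set under an arbitrary distance function $D(x,\cdot)$. The classical model for such a statement is Kaufman's uniform theorem for preimages under Brownian motion \cite{Kau}.

Three other recent works are related. Bhatia, Gwynne and Harper \cite{BGH} give lower bounds for the dimensions of preimages under general $D$-Lipschitz functions. These bounds are not sharp for distance functions. Bhatia and Kavvadias \cite{BK} make the zero-one laws of \cite{GPS} for \emph{geodesics} uniform. Le Gall \cite{LG} describes the area of the spheres around the root of the Brownian plane, which corresponds to $\gamma=\sqrt{8/3}$. Our proofs use neither confluence nor the dimension theorems of \cite{Gwy,GPS}. The results we do use are stated in Appendix~\ref{app}.

\subsection{Hausdorff dimension of every LQG metric ball boundary}

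Write $\dE$ and $\dQ$ for Hausdorff dimension with respect to the Euclidean metric and $D$, respectively. For $x\in\C$, $s>0$ and $E\subset\mathbb R$, let
\[
\cB_s(x)=\{z:D(x,z)\le s\},\qquad S_E(x)=\{z:D(x,z)\in E\},\qquad S_s(x)=S_{\{s\}}(x).
\]
The sphere $S_s(x)$ is the boundary of the open ball. It contains the boundary of the closed ball $\cB_s(x)$.

\begin{thm}\label{thm-ball}
Almost surely, for every $x\in\C$ and every $s>0$,
\[
\dE S_s(x)=2-\xi Q+\xi^2/2\qquad\text{and}\qquad \dQ S_s(x)=d_\gamma-1 .
\]
On the same event, $U\cap\partial\cB_s(x)$ has these dimensions for every open set $U$ which meets $\partial\cB_s(x)$.
\end{thm}

\begin{thm}\label{thm-sets}
Almost surely, for every $x\in\C$ and every nonempty $E\subset(0,\infty)$, with $\beta=\dE E$,
\[
\dE S_E(x)=2-(1-\beta)\xi Q+\frac{(1-\beta)^2\xi^2}{2}\qquad\text{and}\qquad \dQ S_E(x)=d_\gamma-1+\beta .
\]
\end{thm}

There is a single null set, so $x$ and $E$ may depend on $h$ in any way. For $\gamma=\sqrt{8/3}$ the two dimensions are $2-\frac56(1-\beta)+\frac1{12}(1-\beta)^2$ and $3+\beta$.

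\subsection{Thick points on LQG metric spheres}

Let $h_r(z)$ be the average of $h$ on the Euclidean circle $\partial B_r(z)$, and set
\[
\chi_\alpha=\xi(Q-\alpha),\qquad \Delta_\alpha=2-\alpha^2/2-\chi_\alpha .
\]
The $\alpha$-thick points \cite{HMP} and the metric $\alpha$-thick points \cite{Gwy} are
\[
\cT^\alpha=\Big\{z:\lim_{r\to0}\frac{h_r(z)}{\log(1/r)}=\alpha\Big\},\qquad
\widehat\cT^\alpha=\Big\{z:\lim_{r\to0}\frac{\log\diam_D B_r(z)}{\log r}=\chi_\alpha\Big\}.
\]

\begin{thm}\label{thm-thick}
Almost surely, the following hold for all $\alpha\in[-2,2]$ and all $x\in\C$.
\begin{enumerate}[(i)]
\item If $\Delta_\alpha>0$, then for every nonempty $E\subset(0,\infty)$, with $\beta=\dE E$,
\[
\dE(S_E(x)\cap\cT^\alpha)=\Delta_\alpha+\beta\chi_\alpha,\qquad
\dQ(S_E(x)\cap\cT^\alpha)=\frac{2-\alpha^2/2}{\chi_\alpha}-1+\beta .
\]
The same is true with $\cT^\alpha\cap\widehat\cT^\alpha$ in place of $\cT^\alpha$.
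\item If $\Delta_\alpha\le0$, then $\dE\{D(x,z):z\in Y\}=\dQ Y$ for every $Y\subset\cT^\alpha$.
\end{enumerate}
\end{thm}

For $\beta=0$, the values in (i) are the essential suprema found in \cite[Theorem 1.2]{Gwy}; see also \cite[Remark 1.12]{GPS}. Part (ii) shows that thick points do produce exceptional radii. Fix $\alpha\in(-2,2)$ with $\Delta_\alpha<0$. By (ii), (F5) and Lemma~\ref{lem-convert}, a.s.\ for every $x$ the set of $s$ with $S_s(x)\cap\cT^\alpha\ne\emptyset$ has dimension $(2-\alpha^2/2)/\chi_\alpha\in(0,1)$.

\subsection{Definition of the LQG metric}

Let $D(\cdot,\cdot;U)$ denote the infimum of the $D$-lengths of paths in $U$. By \cite{GM21}, the following almost sure properties characterize $h\mapsto D_h$ up to a constant factor. Here $h$ is a whole-plane GFF plus a possibly random continuous function.
\begin{enumerate}[I.]
\item \textbf{Length space.} $D_h$ is a length metric inducing the Euclidean topology.
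\item \textbf{Locality.} For deterministic open $U$, $h|_U$ determines $D_h(\cdot,\cdot;U)$.
\item \textbf{Weyl scaling.} For all continuous $g$ simultaneously, $D_{h+g}$ is the length metric obtained by weighting $D_h$-length by $e^{\xi g}$.
\item \textbf{Coordinate change.} For fixed $r>0$ and $z\in\C$, $D_h(r\cdot+z,r\cdot+z)=D_{h(r\cdot+z)+Q\log r}$.
\end{enumerate}
For our field $h$, closed $D$-balls are compact \cite[Lemma 3.8]{DFGPS}. In particular, geodesics exist and $\partial\cB_s(x)$ is never empty.

\subsection{Outline}

We prove estimates whose failure probabilities are superpolynomially small, and then take a union bound over a net of centers and radii. This general strategy is familiar from work on projections and slices of fractal percolation \cite{RS,SS}. As in \cite{Gwy}, we move distances by adding bump functions to the field. The main new ingredient is a way of moving \emph{arbitrarily many} distances independently. It rests on a simple observation: if two well-separated points are at almost the same distance from $x$, then a geodesic from $x$ to one of them cannot pass near the other.

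Section~\ref{sec-upper} proves the upper bounds. Section~\ref{sec-outline} reduces the lower bounds to a branching statement, which is proved in Sections~\ref{sec-short} and~\ref{sec-long}. Appendix~\ref{app} contains the cited facts (F1)--(F7) and a regularity event $\cR(\ep,\eta)$ with three conditions (a)--(c). It is best read before Section~\ref{sec-upper}.

\subsection{Basic notation}

We write $\D=B_1(0)$, $\A_{r,r'}(z)=B_{r'}(z)\setminus\overline{B_r(z)}$, $t^+=\max(t,0)$, and
\[
\lambda_r(z)=r^{\xi Q}e^{\xi h_r(z)},\qquad e_r(z)=D(z,\partial B_r(z)).
\]
A \emph{loop} in an annulus is a closed path separating its two boundary circles. A \emph{dyadic} number is an integer power of $2$. Events hold \emph{with superpolynomially high probability} (w.s.h.p.) as $\ep\to0$ if they fail with probability $O(\ep^p)$ for every $p$. Constants $c,C>0$ may change from line to line, and may depend on the fixed parameters.

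Let $r_0=2^{-12}$, $V=B_{r_0/2}(0)$ and $V'=B_{r_0/4}(0)$. For $n\in\mathbb N$, the field $h(n\cdot)-h_n(0)$ has the law of $h$, and its metric is a multiple of $D(n\cdot,n\cdot)$. So it suffices to consider centers in $V'$ and the parts of spheres which lie in $V'$.

We will twice use the following decomposition. Let $\phi_1,\dots,\phi_n$ be translated and dilated copies of a smooth bump function $\phi$, with disjoint supports in $\D$. Then
\begin{equation}\label{eq-decomp}
h=\widetilde h+\sum_iX_i\phi_i,\qquad X_i=(h,\phi_i)_\nabla/(\phi,\phi)_\nabla ,
\end{equation}
where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product. The $X_i$ are i.i.d.\ centered Gaussians whose variance depends only on $\phi$, and they are independent of $\widetilde h$.

\section{Upper bounds}\label{sec-upper}

\subsection{The many-point upper bound}

Let $\nu=\nu_h$ be a finite measure on $V$ determined by $h$. Call it \emph{$K$-stable} if a.s.\ $\nu_{h+g}\le K\nu_{h+g'}$ for all $g,g'\in C_c^\infty(\D)$ with $|g-g'|\le1$. Put
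\[
W_\ell=\sup_{y\in V,\ R\ge\ell}\frac{\ell}{R}\,\nu(\cB_R(y)).
\]
A ball of radius $R$ is covered by $O(R/\ell)$ shells $S_I(x)$ of width $\ell$, so some shell has mass at least $cW_\ell$. We show that no shell has much more.

\begin{prop}\label{prop-shell}
Let $\nu$ be $K$-stable and $\eta\in(0,1)$. W.s.h.p.\ as $\ep\to0$, at a rate depending only on $K,\eta,\gamma$, we have
$\nu(S_I(x))\le\ep^{-\eta}W_\ell$
for all $x\in V$ and all intervals $I$ of length $\ell\ge\ep$.
\end{prop}

High moments are usually hard to bound because of clusters of nearby points; compare \cite{AFS}. The next lemma lets us ignore clusters.

\begin{lem}\label{lem-cluster}
Let $\mu$ be a finite measure on a separable metric space, giving mass at most $m$ to each closed ball of radius $R'$. For a Borel set $B$, let $\Theta$ be the $\mu^{\otimes k}$-measure of the set of $k$-tuples in $B$ with all mutual distances greater than $R'$. Then $\mu(B)\le\Theta^{1/k}+km$.
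\end{lem}
\begin{proof}
Choosing the points one at a time gives $\Theta\ge((\mu(B)-km)^+)^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-shell}]
Fix $p>0$ and put $L=\log(1/\ep)$. As $\eta$ is arbitrary, it suffices to prove the bound $C\ep^{-3\eta}W_\ell$ with probability $1-O(\ep^p)$.

\medskip\noindent\emph{Step 1: discretization.}
Fix a smooth $\psi:\C\to[0,1]$ which equals $1$ on $B_1(0)$ and is compactly supported in $B_2(0)$. Let $\psi_{z,r}=\psi((\cdot-z)/r)$. For a large integer $N$, let $Z=V\cap\ep^N\Z^2$, and let $\mathcal G$ be the event that
\begin{itemize}
\item $D(u,v)\le\ep$ for all $u,v\in\D$ with $|u-v|\le4\ep^N$;
\item $\cR(\ep^N,\eta/(10N))$ occurs;
\item $|(h,\psi_{z,r})_\nabla|\le L^{2/3}$ for all $z\in Z$ and dyadic $r\in[\ep^N,r_0]$.
\end{itemize}
By (F2) and Lemma~\ref{lem-reg}, we can fix $N$ so that $\PP[\mathcal G]=1-O(\ep^p)$. On $\mathcal G$ we have $\diam_DV\le\ep^{-N}$, so the claim is trivial for $\ell>\ep^{-N}/2$.

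Moving each point of $V$ to a nearest point of $Z$ displaces it by at most $\ep\le\ell$ in the metric $D$. The pushforward of $\nu$ under this map is still $K$-stable. At the cost of a constant factor, we may therefore assume that $\nu$ is carried by $Z$, that $x\in Z$, and that $I=[j\ell,(j+1)\ell]$ with $\ell\in[\ep,\ep^{-N}]$ dyadic and $j\in\Z\cap[0,\ep^{-N}/\ell]$.

Fix such $x$ and $I$, a point $y\in Z$, and a radius $R=\ep^{-N+n\eta}\ge\ep^{-3\eta}\ell$, where $n\ge0$ is an integer. There are at most $\ep^{-7N}$ choices of $(x,I,y,R)$. Put $R'=\ep^\eta R$ and $R''=\ep^{2\eta}R$, and fix an integer $k\ge(p+10N)/\eta$. Call $(z_1,\dots,z_k)$ \emph{spread} if its points lie in $Z\cap\cB_R(y)\cap S_I(x)$ and have mutual $D$-distances greater than $R'$. Let $\Theta$ be the $\nu^{\otimes k}$-measure of the set of spread tuples.

\medskip\noindent\emph{Step 2: a geodesic to one point avoids the others.}
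Assume that $\mathcal G$ occurs, and take a spread tuple. Let $r_i$ be the minimum of $r_0$ and the smallest dyadic $r$ with $e_r(z_i)\ge R''$. Since $R''>\ep$, we have $r_i>4\ep^N$. Also $e_{r_i/2}(z_i)<R''$, so (a) gives $\lambda_{r_i/4}(z_i)\le\ep^{-\eta/10}R''$.

Let $\Gamma_i$ be the union of a geodesic from $z_i$ to $\partial B_{r_i/2}(z_i)$ and three paths supplied by (a): a loop in $\A_{r_i/4,r_i/2}(z_i)$, a crossing of $\A_{r_i/4,8r_i}(z_i)$, and a loop $\Lambda_i$ in $\A_{2r_i,4r_i}(z_i)$. The set $\Gamma_i$ is connected. By (a) and (b), its total length is at most $C\ep^{-3\eta/10}R''\le R'/10$. In particular, the $\Gamma_i$ are disjoint.

Let $P_i$ be a geodesic from $x$ to $z_i$. We claim that $P_i\cap\Gamma_j=\emptyset$ for $j\ne i$. Indeed, a point $w$ of this intersection would satisfy
\[
D(w,z_i)=D(x,z_i)-D(x,w)\le D(x,z_i)-D(x,z_j)+R'/10\le\ell+R'/10 .
\]
This would give $D(z_i,z_j)\le\ell+R'/5<R'$, a contradiction.

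So for $i\ne j$, the connected set $P_i\cup\Gamma_i$ lies in the component of $\C\setminus\Lambda_j$ which contains $x$. Two disjoint loops cannot each surround the other, so this component is bounded for at most one $j$. Relabel so that it is unbounded for all $j<k$. Then the regions enclosed by $\Lambda_1,\dots,\Lambda_{k-1}$ are disjoint. Hence the discs $B_{2r_j}(z_j)$, $j<k$, are disjoint and do not contain $x$. Since $x\in V$, this forces $r_j<r_0$. We conclude that the following event occurs:
\[
F=\bigcap_{i<k}\Big\{D(x,z_i)\in I,\ \ e_{r_i}(z_i)\ge R'',\ \ \text{some geodesic from $x$ to $z_i$ avoids }\bigcup_{j<k,\,j\ne i}B_{2r_j}(z_j)\Big\}.
\]

\medskip\noindent\emph{Step 3: the cost of $F$.}
Now fix deterministic $z_1,\dots,z_k\in Z$ and dyadic $r_1,\dots,r_{k-1}\in[\ep^N,r_0]$ such that the discs $B_{2r_j}(z_j)$, $j<k$, are disjoint and miss $x$. Apply \eqref{eq-decomp} to the functions $\psi_{z_j,r_j}$, and condition on $\widetilde h$. Then $F$ becomes a set of values $t\in\mathbb R^{k-1}$ of $(X_1,\dots,X_{k-1})$.

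Suppose that $t,t'\in F$ and $t_i<t_i'$. For the value $t'$, take a geodesic from $x$ to $z_i$ which avoids the other discs. It has length at least $R''$ inside $B_{r_i}(z_i)$. By Weyl scaling, passing from $t'$ to $t$ shortens it by at least $(1-e^{-\xi(t_i'-t_i)})R''$. Both values of $D(x,z_i)$ lie in $I$, so this quantity is at most $\ell$. Since $\ell/R''\le\ep^\eta$, it follows that $F$ is contained in a cube of side $C\ell/R''<1$.

Define, with $0/0=0$,
\[
G_R=W_\ell^{-k}\prod_{i=1}^k\nu(\{z_i\})\mathbf 1_{\{z_i\in\cB_R(y)\}} .
\]
If $|t-t'|_\infty\le1$, the corresponding metrics agree up to a factor $e^\xi<2$. Stability then gives $G_R(t)\le CG_{2R}(t')$. If also $|t|_\infty\le CL^{2/3}$, the Gaussian density at $t$ is at most $\ep^{-\eta/2}$ times the density at $t'$. Averaging over $t'$ in a unit cube containing $F$, we obtain
\[
\E[G_R\mathbf 1_{F\cap\mathcal G}]\le C\ep^{-\eta/2}(\ell/R'')^{k-1}\,\E[G_{2R}] .
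\]

\medskip\noindent\emph{Step 4: conclusion.}
By the definition of $W_\ell$, the sum of $G_{2R}$ over $Z^k$ is at most $(2R/\ell)^k$. Sum the last display over the points, the $O(L^{k-1})$ choices of radii, and the $k$ choices of the discarded index. By Step 2,
\[
\E[\mathbf 1_{\mathcal G}\Theta/W_\ell^k]\le CL^{k}\ep^{-\eta/2}\ep^{-2\eta(k-1)}R/\ell\le\ep^{-2\eta k-N-1}.
\]
By Markov's inequality and the choice of $k$, with probability $1-O(\ep^p)$ we have $\Theta^{1/k}\le\ep^{-3\eta}W_\ell$ for all $(x,I,y,R)$.

Let $m(R)=\max_{y\in Z}\nu(\cB_R(y)\cap S_I(x))$. For the radii $R$ above, Lemma~\ref{lem-cluster} gives
\[
m(R)\le\ep^{-3\eta}W_\ell+k\,m(\ep^\eta R).
\]
For $R<\ep^{-3\eta}\ell$ we have $m(R)\le\ep^{-3\eta}W_\ell$ by definition. After at most $(N+1)/\eta$ iterations we get $\nu(S_I(x))=m(\ep^{-N})\le C\ep^{-3\eta}W_\ell$.
\end{proof}

\subsection{Counting thick discs near a sphere}

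For fixed $\alpha$ and $\rho\le r$, define the deviation from $\alpha$-thickness by
\begin{equation}\label{eq-omega}
\omega_{\rho,r}(z)=\max_{t\in[\rho,r]}|h_t(z)-h_r(z)-\alpha\log(r/t)| .
\end{equation}
The next estimate is used for both the upper and the lower bounds.

\begin{prop}\label{prop-count}
Fix $\alpha\in[-2,2]$ and $\eta\in(0,1)$. Let $\ep\le\rho\le r$ and $B_{10r}(u)\subset V$, and put $\ell_0=\lambda_r(u)(\rho/r)^{\chi_\alpha}$. W.s.h.p.\ as $\ep\to0$, at a rate uniform in $\rho,r,u$, the following holds. For all $x\in V\setminus B_{7r}(u)$ and $s\ge0$, at most $\ep^{-30\eta}(r/\rho)^{\Delta_\alpha^+}$ points $z\in\rho\Z^2\cap B_{4r}(u)$ satisfy
\begin{equation}\label{eq-counted}
\omega_{\rho,r}(z)\le\eta\log(1/\ep)\qquad\text{and}\qquad|D(x,B_\rho(z))-s|\le\ep^{-\eta}\ell_0 .
\end{equation}
\end{prop}
\begin{proof}
We omit the subscripts of $\omega,\chi,\Delta$.

\medskip\noindent\emph{Step 1: Euclidean discs.}
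Let $\mu(dz)=e^{-4\omega(z)}dz$ on $V$. We claim that w.s.h.p.
\begin{equation}\label{eq-mu}
\mu(B_t(y))\le\ep^{-3\eta}\rho^2(t/\rho)^{2-\alpha^2/2}\qquad\text{for all }y\in\C,\ t\in[\rho,r].
\end{equation}
Suppose that $t'=\ep^\eta t\ge2\rho$, and that $z_1,\dots,z_k$ have mutual Euclidean distances greater than $t'$. The variables $Y_i=h_\rho(z_i)-h_{t'/2}(z_i)$ are independent centered Gaussians with variance $T=\log(t'/2\rho)$. Since $|Y_i-\alpha T|\le2\omega(z_i)$, we have $e^{-4\omega(z_i)}\le e^{\alpha(Y_i-\alpha T)}$. The right side has mean $e^{-\alpha^2T/2}\le4\ep^{-2\eta}(\rho/t)^{\alpha^2/2}$.

Apply Lemma~\ref{lem-cluster} with $B=B_{2t}(y)$ and $R'=t'$. By the above,
\[
\E[\Theta]\le\big(C\ep^{-2\eta}\rho^2(t/\rho)^{2-\alpha^2/2}\big)^k .
\]
Given $p$, take $k$ large and use Markov's inequality for all dyadic $t$ and all $y\in t\Z^2\cap\D$. With probability $1-O(\ep^p)$, the function $m(t)=\sup_y\mu(B_t(y))$ then satisfies
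\[
m(t)\le C\ep^{-5\eta/2}\rho^2(t/\rho)^{2-\alpha^2/2}+Ck\,m(\ep^\eta t),\qquad 4\ep^{-\eta}\rho\le t\le r .
\]
For $t<4\ep^{-\eta}\rho$ we have $m(t)\le C\ep^{-2\eta}\rho^2$. Since $2-\alpha^2/2\ge0$, at most $1/\eta$ iterations give \eqref{eq-mu}.

\medskip\noindent\emph{Step 2: metric balls.}
Assume \eqref{eq-mu} and $\cR(\ep,\eta)$. The measure $\nu(dz)=\mathbf 1_{B_{7r}(u)}e^{-5\omega(z)}dz$ is $e^{10}$-stable. Put $\ell=\ep^{-5\eta}\ell_0$. By (a) and (b), for $z\in\overline{B_{7r}(u)}$ and $t\in[\rho,r]$,
\begin{equation}\label{eq-across}
D(\partial B_t(z),\partial B_{2t}(z))\ge\ep^{2\eta}e^{-\omega(z)}\ell_0(t/\rho)^\chi .
\end{equation}
Let $\cB$ be a closed $D$-ball of radius $R\ge\ell$ which meets $B_{7r}(u)$. Let $z$ minimize $\omega$ on $\cB\cap\overline{B_{7r}(u)}$, and choose $t\ge\rho$ so that the right side of \eqref{eq-across} equals $3R$. If $t\le r$, then $\cB\subset B_{2t}(z)$. So in every case $\cB\cap B_{7r}(u)$ is covered by boundedly many discs of radius $\min(t,r)$. Since $2-\alpha^2/2=\chi+\Delta$,
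\[
\nu(\cB)\le Ce^{-\omega(z)}\ep^{-3\eta}\rho^2(t/\rho)^\chi(r/\rho)^{\Delta^+}\le C\ep^{-5\eta}\rho^2(r/\rho)^{\Delta^+}R/\ell_0 .
\]
Thus $W_\ell\le C\ep^{-10\eta}\rho^2(r/\rho)^{\Delta^+}$.

Given $p$, the Gaussian tail bound provides $M$ such that $\ell\ge\ep^M$ with probability $1-O(\ep^p)$. Apply Proposition~\ref{prop-shell} with $(\ep^M,\eta/M)$ in place of $(\ep,\eta)$. We find that w.s.h.p.
\begin{equation}\label{eq-nushell}
\nu(S_I(x))\le C\ep^{-11\eta}\rho^2(r/\rho)^{\Delta^+}\qquad\text{whenever }x\in V,\ |I|=\ell .
\end{equation}

\medskip\noindent\emph{Step 3: each counted point contributes mass.}
Let $z$ satisfy \eqref{eq-counted}. Since $\xi<1/2$, (b) gives $\lambda_\rho(z)\le\ep^{-\eta}\ell_0$. By (a), there are a loop in $\A_{\rho,2\rho}(z)$ and a crossing of $\A_{\rho,32\rho}(z)$, each of length at most $\ep^{-2\eta}\ell_0$. Let $y$ be a point where they meet. Every path from $x$ to $B_\rho(z)$ hits the loop, so
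\[
|D(x,y)-D(x,B_\rho(z))|\le\ep^{-2\eta}\ell_0 .
\]
Following the crossing shows that $e_\rho(y)\le\ep^{-2\eta}\ell_0$. By (c), $B_{3\rho}(z)$ therefore contains a disc of radius $\ep^\eta\rho$ on which $|D(x,\cdot)-s|\le\ell/2$. On this disc $\omega\le3\eta\log(1/\ep)$ by (b), so its $\nu$-mass is at least $\ep^{17\eta}\rho^2$. These discs have bounded overlap, and \eqref{eq-nushell} completes the proof.
\end{proof}

\subsection{Proofs of Hausdorff dimension upper bounds}

Let $\nu_a$ be the multiplicative chaos measure of (F7). Its restriction to $V$ is $e^a$-stable.

\begin{lem}\label{lem-volume}
Fix $a\in[0,\xi]\cup\{\gamma\}$. Almost surely, $\nu_a(V\cap S_I(x))\le|I|^{1-o(1)}$ as $|I|\to0$, uniformly over $x\in V$ and intervals $I$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop-shell} and the Borel--Cantelli lemma, it suffices to show that $\nu_a(\cB_R(y))\le R$ for all $y\in V$ and all small $R$. Indeed, this gives $W_\ell=O(\ell)$. For $a=\gamma$ it follows from (F3).

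For $a\le\xi$, (F4) and (F7) give
\[
\E\big[(\nu_a(B_t(z))/\lambda_t(z))^4\big]\le Ct^{4(2-\xi Q)-8\xi^2}\le Ct^{4-8\xi^2},\qquad B_t(z)\subset\D .
\]
Here $4-8\xi^2>2$. So for some $c>0$, a.s.\ $\nu_a(B_t(z))\le t^c\lambda_t(z)$ for all small dyadic $t$ and all $z\in(t/8)\Z^2\cap B_{1/2}(0)$. By (a) and (b), it follows that $\nu_a(B_{2t}(y))\le e_t(y)$ for all $y\in V$ and all small $t$. Choosing $t$ with $e_t(y)=R$ gives the claim, because then $\cB_R(y)\subset B_{2t}(y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-ball} and~\ref{thm-sets}, upper bounds]
Let $x\in V$, and let $I$ be an interval of small length $\ell$. All errors below are uniform in $x$ and $I$.

\medskip\noindent\emph{Quantum dimension.}
Take a maximal $\ell$-separated subset of $(V'\cap S_I(x),D)$. The $D$-balls of radius $\ell/3$ around its points are disjoint. They lie in $V$ and in a shell of width $2\ell$. By (F3) and Lemma~\ref{lem-volume}, there are at most $\ell^{1-d_\gamma-o(1)}$ of them. So $V'\cap S_I(x)$ is covered by that many $D$-balls of radius $\ell$. Applying this to each interval of a cover of $E$ gives $\dQ(V'\cap S_E(x))\le d_\gamma-1+\beta$.

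\medskip\noindent\emph{Euclidean dimension.}
The bound is trivial for $\beta=1$. Otherwise take a rational $p\in(0,1-\beta)$, and put $a=p\xi$ and $q=2-p\xi Q+p^2\xi^2/2$.

For $z\in V'\cap S_I(x)$, let $\rho=\rho(z)$ be the smallest radius with $\lambda_\rho(z)=\ell$. By \eqref{eq-max}, $\ell^C\le\rho\le\ell^c$. In \eqref{eq-chain}, bound each $\lambda_t(z)$ by $\min(\ell,t^c)$; this gives $e_\rho(z)\le\ell^{1-o(1)}$. Let $\cB^z$ be the open $D$-ball of radius $e_\rho(z)$ around $z$. It is contained in $B_\rho(z)\cap S_{I'}(x)$, where $I'\supset I$ is an interval of length $\ell^{1-o(1)}$ which does not depend on $z$.

By (c), $\cB^z$ contains a disc of radius $\rho^{1+o(1)}$. So \eqref{eq-mod} and \eqref{eq-gmc} give
\[
\nu_a(\cB^z)\ge\rho^{2+a^2/2+o(1)}e^{ah_\rho(z)}=\rho^q\ell^{p+o(1)}.
\]
By the Vitali covering lemma, there are disjoint discs $B_{\rho(z_i)}(z_i)$ whose fivefold enlargements cover $V'\cap S_I(x)$. By Lemma~\ref{lem-volume},
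\[
\sum_i\rho(z_i)^q\le\ell^{-p-o(1)}\nu_a(V\cap S_{I'}(x))\le\ell^{1-p-o(1)} .
\]
Since $1-p>\beta$, summing over a cover of $E$ gives $\dE(V'\cap S_E(x))\le q$. Let $p\uparrow1-\beta$. We used only countably many values of $a$, so the null set does not depend on $E$.
\end{proof}

\begin{lem}\label{lem-thick-upper}
Almost surely, for all $\alpha\in[-2,2]$, $x\in\C$ and $E\subset(0,\infty)$,
\[
\dE(S_E(x)\cap\cT^\alpha)\le\Delta_\alpha^++\chi_\alpha\dE E .
\]
\end{lem}
\begin{proof}
Almost surely, for all rational parameters $\alpha',\eta,u,r$, the conclusion of Proposition~\ref{prop-count} holds with $\ep=\rho$ for all small dyadic $\rho$. Let $x\in V$. The discs $B_r(u)$ with rational $u,r$ and $B_{10r}(u)\subset V\setminus\{x\}$ cover $V\setminus\{x\}$; fix one of them.

Take a small rational $\eta$ and a rational $\alpha'\in[-2,2]$ with $|\alpha'-\alpha|<\eta/10$. Then $\cT^\alpha\cap B_r(u)$ is covered by the sets $T_n=T(\alpha',\eta,n)\cap B_r(u)$ of \eqref{eq-Tn}. Fix $n$. Given a short interval $I$ and $s\in I$, choose a dyadic $\rho$ with $\rho^{\chi_{\alpha'}}$ comparable to $|I|$.

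Let $w\in T_n\cap S_I(x)$, and take $z\in\rho\Z^2$ with $|z-w|<\rho$. By (b), $z$ satisfies the first condition in \eqref{eq-counted}. A path from $x$ to $B_\rho(z)$ meets every loop in $\A_{2\rho,4\rho}(w)$. So \eqref{eq-Tdist} gives
\[
0\le D(x,w)-D(x,B_\rho(z))\le C\rho^{\chi_{\alpha'}-\eta/5},
\]
and $z$ satisfies the second condition too. Hence $T_n\cap S_I(x)$ is covered by $\rho^{-\Delta_{\alpha'}^+-30\eta}$ discs of radius $\rho$. Summing over a cover of $E$ yields
\[
\dE(T_n\cap S_E(x))\le\Delta_{\alpha'}^++30\eta+\chi_{\alpha'}\dE E .
\]
Take the union over $n$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-thick}(ii) and the upper bounds in (i)]
The upper bounds follow from Lemmas~\ref{lem-thick-upper} and~\ref{lem-convert}. For (ii), let $E=\{D(x,z):z\in Y\setminus\{x\}\}$. The same two lemmas give $\dQ Y\le\dE E$. The reverse inequality holds because $D(x,\cdot)$ is $D$-Lipschitz.
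\end{proof}

\section{Outline of the lower bound proof}\label{sec-outline}

We will build a tree of discs which lie just outside a metric ball. Let $\rho$ be dyadic and $z\in\rho\Z^2$. Call $(z,\rho)$ a \emph{Whitney pair} for $\cB_s(x)$ if
\[
B_{10\rho}(z)\subset V\setminus\{x\}\qquad\text{and}\qquad\rho\le\operatorname{dist}(z,\cB_s(x))\le2\rho ,
\]
where $\operatorname{dist}$ is Euclidean distance. The key statement is that \emph{every} Whitney pair has many children.

\begin{prop}\label{prop-branch}
Fix $\alpha\in(-2,2)$ with $\Delta_\alpha>0$. Almost surely, for each $\zeta\in(0,1)$ and $M\in\mathbb N$, the following holds for all sufficiently small dyadic $\delta$. Let $x\in V$ and $s>0$, and let $(z,\rho)$ be a Whitney pair for $\cB_s(x)$ with $\rho\ge\delta^M$. Then there are at least $\delta^{-\Delta_\alpha+\zeta}$ Whitney pairs $(z',\delta\rho)$ for $\cB_s(x)$ such that $|z'-z|\le5\rho$ and
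\begin{equation}\label{eq-child}
|h_{\delta\rho}(z')-h_\rho(z)-\alpha\log(1/\delta)|\le\zeta\log(1/\delta),\qquad
\diam_DB_{20\delta\rho}(z')\le\delta^{-1}\lambda_\rho(z).
\end{equation}
\end{prop}

Near $z$, the sphere passes through many sites of an intermediate size. Section~\ref{sec-short} finds sites which contain many $\alpha$-thick discs, and at which changing one Gaussian coefficient of $h$ sweeps the sphere across all of these discs. This bounds the mean number of children at a site from below. Proposition~\ref{prop-count} prevents the mean from coming from a very rare event. Section~\ref{sec-long} selects polynomially many sites whose coefficients act as exactly independent trials. All trials fail only with stretched exponentially small probability.

\medskip\noindent\textbf{Parameters.}
Fix $\alpha$ and $M$, and write $\chi=\chi_\alpha$ and $\Delta=\Delta_\alpha$. Fix rationals $\theta\in(0,1/4)$ and $\kappa\in(0,\theta/10)$, and put $\eta=\kappa/100$ and $L=\log(1/\delta)$. The almost sure statements below hold for all of these countably many choices at once. We will therefore be free to let $\theta$ and $\kappa$ depend on $h$ in Section~\ref{sec-branch}.

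Call $(z,\rho)$ \emph{admissible} if $\rho\ge\delta^M$ is dyadic, $z\in\rho\Z^2$ and $B_{10\rho}(z)\subset V$. There are at most $\delta^{-3M}$ admissible pairs. Given $\rho$, let $\sigma$ be the largest dyadic number at most $\delta^\theta\rho$, and let $\sigma_0$ be the largest dyadic number at most $\delta^\kappa\sigma$. Put $\sigma_1=\delta^{4\kappa}\rho$ and $\rho'=\delta\rho$. Then
\[
\rho'\ll\sigma_0\ll\sigma\ll\sigma_1\ll\rho .
\]

\section{Short-range events}\label{sec-short}

\subsection{Definition of good sites}

Fix a smooth $\phi:\C\to[0,1]$ which equals $1$ on $B_6(0)$, is positive on $B_7(0)$, and vanishes elsewhere. A \emph{site} is a pair $(v,r)$ with $v\in\sigma_0\Z^2\cap V$ and $r\in[\sigma_0,\sigma]$ dyadic. Suppressing $r$, write
\begin{gather*}
\phi_v=\phi((\cdot-v)/r),\qquad X_v=(h,\phi_v)_\nabla/(\phi,\phi)_\nabla,\qquad h^{v,t}=h+(t-X_v)\phi_v,\\
\lambda_v=\lambda_{8r}(v),\qquad O_v=\overline{B_{7r}(v)} .
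\end{gather*}
For a field $g$, let $\mathsf d_v(g)$ be the diameter of $\overline{\A_{2r,7r}(v)}$ in the metric $D_g(\cdot,\cdot;\A_{r,9r}(v))$. The \emph{candidates} of the site are the points of
\[
\mathcal C_v=\{z'\in\rho'\Z^2\cap\A_{3r,4r}(v):\omega_{\rho',r}(z')\le\eta L\}.
\]
Given constants $A,T>2$, call the site \emph{good} if
\begin{enumerate}
\item[(G0)] $D(\partial B_{2r}(v),\partial B_{7r}(v))\ge2\lambda_v/A$ and $\mathsf d_v(h)\le A\lambda_v/2$;
\item[(G1)] $\mathsf d_v(h^{v,-T})<\lambda_v/A$ and $D_{h^{v,T}}(\partial B_{5r}(v),\partial B_{6r}(v))>2A\lambda_v$;
\item[(G2)] $\#\mathcal C_v\ge\delta^\eta(r/\rho')^{2-\alpha^2/2}$.
\end{enumerate}
Adding a multiple of $\phi_v$ to $h$ changes none of $\lambda_v$, $\mathcal C_v$, (G1) and (G2). For $\mathcal C_v$, this is because all the circles involved lie in $B_6{}$-neighborhood $B_{6r}(v)$ of $v$, where $\phi_v=1$.

\subsection{Existence of good sites}

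\begin{lem}\label{lem-good}
There are deterministic $A,T$ such that a.s., for all small dyadic $\delta$, all dyadic $\rho\in[\delta^M,1]$ and all $v\in\sigma_0\Z^2\cap V$, some site $(v,r)$ is good.
\end{lem}
\begin{proof}
We first show that a given site is good with probability as close to $1$ as we like. By scaling and translation, the probabilities of (G0) and (G1) do not depend on the site. That of (G0) tends to $1$ as $A\to\infty$.

Now fix $A$ and let $T\to\infty$. The crossing distance in (G1) is proportional to $e^{\xi T}$. We also have $\mathsf d_v(h^{v,-T})\to0$ a.s. Indeed, the internal metric decreases with $T$. So for small $c>0$, every point of $\overline{\A_{2r,7r}(v)}$ is close to $\overline{\A_{2r,(7-c)r}(v)}$ in this metric, uniformly in $T\ge0$. The diameter of the latter set tends to $0$, since $\phi_v$ is bounded below on a neighborhood of it. Hence $\PP[\text{(G1)}]\to1$.

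For (G2), rescale so that $v=0$ and $r=1$. The lattice becomes $\ep\Z^2$, where $\ep=\rho'/r\in[\delta,\delta^{1/2}]$. By (F5) and countable stability, there is a.s.\ an $n$ for which
\[
\{w\in\A_{3.2,3.8}(0):|h_t(w)-\alpha\log(1/t)|\le\tfrac\eta5\log(1/t)+n\text{ for all }t\in(0,1]\}
\]
is nonempty and has dimension greater than $2-\alpha^2/2-\eta/2$. For all small $\ep$, at least $\ep^{-(2-\alpha^2/2)+\eta}$ lattice points lie within distance $\ep$ of this set. By (b), these points are candidates. So $\PP[\text{(G2)}]\to1$ as $\delta\to0$, uniformly over sites.

Goodness is determined by $h|_{\A_{r,9r}(v)}$ modulo additive constant. Apply (F6) to the radii $r=16^{-j}\sigma\ge\sigma_0$, of which there are at least $c\kappa L$. For suitable $A,T$ and small $\delta$, the probability that none of them is good is at most $\delta^{10(M+1)}$. A union bound over $v$ and $\rho$ and the Borel--Cantelli lemma finish the proof.
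\end{proof}

We fix these $A$ and $T$. We also need sites whose LQG size is much smaller than $\lambda_\rho(z)$. Let $b=(2+Q)/2$, so that $2<b<Q$.

\begin{lem}\label{lem-spots}
There is a deterministic $k$ such that a.s., for all small dyadic $\delta$ and all admissible $(z,\rho)$, the set
\[
\{u\in B_{4\rho}(z):h_\sigma(u)-h_\rho(z)>b\log(\rho/\sigma)\}
\]
can be covered by $k$ discs of radius $\rho/(100k)$.
\end{lem}
\begin{proof}
If there is no such cover, the set contains $k$ points at mutual distances at least $\rho/(100k)$. Fix $b'\in(2,b)$. By (b), we can move these points to $u_1,\dots,u_k\in\sigma\Z^2\cap B_{5\rho}(z)$, at mutual distances at least $\rho/(200k)$, so that
\[
\sum_i(h_\sigma(u_i)-h_\rho(z))>kb'\log(\rho/\sigma).
\]
For fixed such $u_i$, this sum is a centered Gaussian with variance $k\log(\rho/\sigma)+O_k(1)$. So the probability that some such tuple exists is at most $C_k(\sigma/\rho)^{k(b'^2/2-2)}$. For large $k$ this is $O(\delta^{10M})$. Sum over admissible pairs and dyadic $\delta$.
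\end{proof}

\section{Long-range events}\label{sec-long}

\subsection{Selecting independent sites}

Fix an admissible pair $(z,\rho)$, a point $x\in V\setminus B_{9\rho}(z)$, and $s\ge0$. A \emph{grid} consists of a dyadic $r\in[\sigma_0,\sigma]$ and the intersection $\cL$ of $B_{4\rho}(z)$ with a coset of $32r\Z^2$ in $\sigma_0\Z^2$. There are at most $C\delta^{-2\kappa}$ grids. Fix one, and identify $v\in\cL$ with the site $(v,r)$.

As in \eqref{eq-decomp}, write $h=\widetilde h+\sum_{v\in\cL}X_v\phi_v$. W.s.h.p.\ as $\delta\to0$, the vector $X=(X_v)_{v\in\cL}$ belongs to the cube
\[
\mathcal X=[-L^{2/3},L^{2/3}]^{\cL}.
\]
Let $\tau_v=D(x,O_v)$. Call $v\in\cL$ \emph{eligible} if it satisfies (G1), (G2) and
\begin{enumerate}
\item[(G3)] $\lambda_v\le\delta^\kappa D_{\widetilde h}(\partial B_{\sigma_1}(v),\partial B_{2\sigma_1}(v))$;
\item[(G4)] $\lambda_v/A\le s-\tau_v\le A\lambda_v$.
\end{enumerate}
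The field $\widetilde h$ determines $\lambda_v$, $\mathcal C_v$ and (G1)--(G3). Given $\widetilde h$, eligibility therefore depends on $X$ only through $\tau_v$.

List the eligible sites in order of increasing $\tau_v$, breaking ties by a fixed rule. Go through the list, and select a site if its Euclidean distance from each site already selected exceeds $5\sigma_1$. Let $J$ be the set of selected sites. It is the unique set of eligible sites with the following two properties:
\begin{itemize}
\item its points are more than $5\sigma_1$ apart;
\item every other eligible site is within $5\sigma_1$ of an earlier site which belongs to $J$.
\end{itemize}
In the next lemma $\widetilde h$ is fixed, $\delta$ is small, and we display the dependence on $X$.

\begin{lem}\label{lem-select}
Let $X\in\mathcal X$ and $J=J(X)$. Let $X'$ range over the points of $\mathcal X$ which agree with $X$ outside $J$.
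\begin{enumerate}[(i)]
\item For $w\in J$ and $Y\subset O_w$, the quantity $\min\{D^{X'}(x,Y),\,s+A\lambda_w\}$ depends only on $X'_w$.
\item We have $\tau_w(X')=\tau_w(X)$ for all $w\in J$, and $J(X')=J$.
\end{enumerate}
\end{lem}
\begin{proof}
We use two facts about each $v\in J$. First, $D^{X'}\ge e^{-\xi L^{2/3}}D_{\widetilde h}$. So by (G3), every crossing of $\A_{\sigma_1,2\sigma_1}(v)$ has $D^{X'}$-length greater than $2A\lambda_v$. Second, suppose that a path from $x$ first meets $O=\bigcup_{u\in J}O_u$ at a point of $O_v$. Its length up to that time does not depend on $X'$, and so is at least $\tau_v(X)\ge s-A\lambda_v$.

(i) Consider a path from $x$ which visits both $O_w$ and another disc of $O$. If it visits $O_w$ first, its length exceeds $s-A\lambda_w+2A\lambda_w$. If it first visits $O_v$ with $v\neq w$, it later crosses the disjoint annuli around $v$ and $w$. Its length then exceeds $s-A\lambda_v+2A\lambda_v+2A\lambda_w$. Thus a path from $x$ to $Y$ of $D^{X'}$-length at most $s+A\lambda_w$ meets no other disc of $O$. Its length is unaffected by the other coordinates in $J$, which proves (i).

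(ii) Take $Y=O_w$ in (i). Since $\tau_w(X)\le s$, and the distance from $x$ to $O_w$ does not depend on the coordinate $w$, we get $\tau_w(X')=\tau_w(X)$. So the sites of $J$ are eligible for $X'$.

Let $y\notin J$ be eligible for $X'$. It remains to show that, in the ordering for $X'$, $y$ is within $5\sigma_1$ of an earlier site of $J$. If $\tau_y(X')=\tau_y(X)$, then $y$ is eligible for $X$, and the property is inherited from $X$.

Otherwise, consider a geodesic realizing the smaller of $\tau_y(X)$ and $\tau_y(X')$. Its length is at most $s$. It must meet $O$, since otherwise it would have the same length in both metrics. Say that it meets $O_v$ first. Then both $\tau_y(X)$ and $\tau_y(X')$ exceed $\tau_v$. The rest of the geodesic has length at most $A\lambda_v$, so it stays in $B_{2\sigma_1}(v)$. Hence $|y-v|\le3\sigma_1$, as required.
\end{proof}

\subsection{One of the trials succeeds}

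For $w\in\cL$, put
\begin{gather*}
H=(r/\rho')^\Delta,\qquad a_w=\delta^{4\eta}\lambda_w(\rho'/r)^\chi,\\
N_w=\#\{z'\in\mathcal C_w:D(x,B_{\rho'}(z'))\in[s+a_w,s+2a_w]\}.
\end{gather*}

\begin{lem}\label{lem-trial}
W.s.h.p.\ as $\delta\to0$, at a rate uniform in $z,\rho,x,s$ and the grid, the following holds. We have $X\in\mathcal X$, and if $\#J\ge\delta^{-\kappa}$, then $N_w\ge\delta^{6\eta}H$ for some $w\in J$.
\end{lem}
\begin{proof}
Let $\cF$ be generated by $\widetilde h$, the event $\{X\in\mathcal X\}$, the set $J$, and $(X_v)_{v\notin J}$. We work on $\{X\in\mathcal X\}$. By Lemma~\ref{lem-select}(ii), given $\widetilde h$, the event $\{J=J_0\}$ puts no further constraint on $(X_w)_{w\in J_0}$. So given $\cF$, the variables $X_w$, $w\in J$, are independent Gaussians conditioned to lie in $[-L^{2/3},L^{2/3}]$. Since $2a_w<A\lambda_w$, Lemma~\ref{lem-select}(i) shows that the $N_w$, $w\in J$, are conditionally independent.

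Fix $w\in J$ and $z'\in\mathcal C_w$. Let $f(t)$ be the value of $D(x,B_{\rho'}(z'))$ when $X_w=t$ and the other coordinates are held fixed. By (G1) and (G4),
\[
f(-T)<\tau_w+\lambda_w/A\le s,\qquad f(T)>\tau_w+2A\lambda_w>s+2a_w .
\]
A geodesic realizing $f(t)$ has length at most $f(t)-\tau_w$ inside $O_w$. By Weyl scaling,
\[
f(t')-\tau_w\le e^{\xi|t'-t|}(f(t)-\tau_w).
\]
So $\log(f-\tau_w)$ is $\xi$-Lipschitz. The set of $t\in[-T,T]$ with $f(t)\in[s+a_w,s+2a_w]$ therefore has measure at least
\[
\frac1\xi\log\frac{s+2a_w-\tau_w}{s+a_w-\tau_w}\ge c\,\frac{a_w}{\lambda_w}.
\]
The conditional density of $X_w$ is bounded below on $[-T,T]$. Summing over $z'$ and using (G2), we get
\begin{equation}\label{eq-mean}
\E[N_w\mid\cF]\ge c\delta^{5\eta}H .
\end{equation}

Let $\mathcal U$ be the event that $N_w\le\delta^{-30\eta}H$ for all $w\in\cL$. Apply Proposition~\ref{prop-count} with $(\ep,\eta,\rho,u)$ replaced by $(\delta^{M+1},\eta/(M+1),\rho',w)$, and use (b) to compare $\lambda_w$ with $\lambda_r(w)$. This shows that $\mathcal U$ holds w.s.h.p. By Markov's inequality, w.s.h.p.\ also $\PP[\mathcal U^c\mid\cF]\le\delta^3$.

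We always have $N_w\le C\delta^{-2}$ and $H\ge1$. So when $\PP[\mathcal U^c\mid\cF]\le\delta^3$, \eqref{eq-mean} yields
\[
c\delta^{5\eta}H\le\delta^{6\eta}H+\delta^{-30\eta}H\,\PP[N_w\ge\delta^{6\eta}H\mid\cF]+C\delta .
\]
Hence $\PP[N_w\ge\delta^{6\eta}H\mid\cF]\ge\delta^{36\eta}\ge\delta^{\kappa/2}$. If $\#J\ge\delta^{-\kappa}$, the conditional probability that every $w\in J$ fails is at most $\exp(-\delta^{-\kappa/2})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-branch}}\label{sec-branch}

By a union bound and the Borel--Cantelli lemma, the following is a.s.\ true for each $N\in\mathbb N$ and all small dyadic $\delta$. The conclusion of Lemma~\ref{lem-trial} holds for all admissible pairs, all grids, and all centers and radii in the net
\begin{equation}\label{eq-net}
\hat x\in\delta^N\Z^2\cap(V\setminus B_{9\rho}(z)),\qquad\hat s\in\delta^N\Z\cap[0,1/\delta].
\end{equation}
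Fix a realization on which this holds, together with Lemmas~\ref{lem-good} and~\ref{lem-spots} and the almost sure estimates of Appendix~\ref{app}, for all parameter choices. The rest of the argument is deterministic. Let $\Xi$ be as in \eqref{eq-mod}. Choose $\theta$ small in terms of $\zeta,M,\Xi$, then $\kappa$ small in terms of $\theta,M,\Xi$, then $N$ large, and finally $\delta$ small.

Let $x,s,z,\rho$ be as in the proposition. Note that $s\le\diam_DV$. By \eqref{eq-max}, all the numbers $\lambda_v$ and $a_v$ are at least $\delta^{C}$, with $C=C(M,\gamma)$. By (F2), for large $N$ we can choose $(\hat x,\hat s)$ in \eqref{eq-net} such that
\begin{equation}\label{eq-approx}
D(x,\hat x)+|s-\hat s|<\min\{a_v,\lambda_v/A\}\qquad\text{for every site}.
\end{equation}
From now on, eligibility, $J$ and $N_w$ refer to $(\hat x,\hat s)$.

\medskip\noindent\emph{Step 1: many points on the sphere.}
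Let $y$ be a point of $\cB_s(x)$ closest to $z$, and let $t\in[\rho/2,\rho]$. The circle $\partial B_t(y)$ meets $\cB_s(x)$, since this ball is connected and contains $x$ and $y$. The circle also meets the disc $B_{|y-z|}(z)$, which is disjoint from the ball, in an arc of angle at least $2\pi/3$. Extend this arc to a maximal open arc outside $\cB_s(x)$, and let $u_t$ be one of its endpoints.

Then $D(x,u_t)=s$, the arc has diameter at least $\rho/2$, and $|u_t-z|\le3\rho$. Moreover, $|u_t-u_{t'}|\ge|t-t'|$. By Lemma~\ref{lem-spots}, for all $t$ outside a set of measure at most $\rho/50$,
\begin{equation}\label{eq-small}
\lambda_\sigma(u_t)\le\delta^{\theta\xi(Q-b)}\lambda_\rho(z).
\end{equation}
So we can find $c\delta^{-4\kappa}$ points $u_t$ which satisfy \eqref{eq-small} and are at least $12\sigma_1$ apart.

\medskip\noindent\emph{Step 2: many eligible sites.}
For each of these points, Lemma~\ref{lem-good} gives a good site $(v,r)$ with $|v-u_t|\le\sigma_0$. We check that this site is eligible in its grid.

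Since $u_t\in B_{2r}(v)$, (G0) gives $s\ge D(x,O_v)+2\lambda_v/A$. The arc ending at $u_t$ meets $\partial O_v$ at a point outside $\cB_s(x)$. So (G0) also gives $s\le D(x,O_v)+A\lambda_v/2$. Together with \eqref{eq-approx}, this proves (G4).

By \eqref{eq-mod}, both $|\log(\lambda_v/\lambda_\sigma(u_t))|$ and $|\log(\lambda_{\sigma_1}(v)/\lambda_\rho(z))|$ are at most $C(1+\Xi)\sqrt{M\kappa}\,L$. By (a) and since $X\in\mathcal X$,
\[
D_{\widetilde h}(\partial B_{\sigma_1}(v),\partial B_{2\sigma_1}(v))\ge\delta^{o(1)}\lambda_{\sigma_1}(v).
\]
So \eqref{eq-small} implies (G3), provided $\kappa$ is small enough.

There are at most $C\delta^{-2\kappa}$ grids, so one of them contains at least $\delta^{-\kappa}$ of these eligible sites. They are more than $10\sigma_1$ apart, and each is within $5\sigma_1$ of a selected site. Hence $\#J\ge\delta^{-\kappa}$ for this grid, and some $w\in J$ has $N_w\ge\delta^{6\eta}H$. Since $r/\rho'\ge\delta^{-1+\theta+\kappa}/4$, we get $N_w\ge\delta^{-\Delta+\zeta}$ for small $\theta$.

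\medskip\noindent\emph{Step 3: the points counted by $N_w$ are children.}
Let $z'$ be such a point. Then $|z'-z|\le5\rho$, so $B_{10\rho'}(z')\subset B_{10\rho}(z)$. By \eqref{eq-approx},
\[
s<D(x,B_{\rho'}(z'))<s+3a_w .
\]
Since $z'\in\mathcal C_w$, (a) and (b) give
\[
D(\partial B_{\rho'}(z'),\partial B_{2\rho'}(z'))\ge\delta^{3\eta}\lambda_w(\rho'/r)^\chi>3a_w .
\]
Thus $D(x,B_{2\rho'}(z'))<s$, and $(z',\rho')$ is a Whitney pair.

By \eqref{eq-mod}, both $|h_r(z')-h_\rho(z)|$ and $|\log(\lambda_w/\lambda_\rho(z))|$ are at most $C(1+\Xi)\sqrt{M\theta}\,L$. For small $\theta$, the first inequality in \eqref{eq-child} now follows from $\omega_{\rho',r}(z')\le\eta L$. For the second, note that $B_{20\rho'}(z')\subset\A_{2r,7r}(w)$. By (G1) and Weyl scaling, its $D$-diameter is at most $e^{\xi(T+L^{2/3})}\lambda_w\le\delta^{-1}\lambda_\rho(z)$. \qed

\subsection{Lower bounds for Hausdorff dimension}

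\begin{prop}\label{prop-lower}
Almost surely, for all $\alpha\in(-2,2)$ with $\Delta_\alpha>0$, all $x\in\C$ and $s>0$, and all open $U$ which meet $\partial\cB_s(x)$,
\[
\dE\big(U\cap\partial\cB_s(x)\cap\cT^\alpha\cap\widehat\cT^\alpha\big)\ge\Delta_\alpha .
\]
\end{prop}
\begin{proof}
Fix a realization on which Proposition~\ref{prop-branch} holds for all rational thicknesses. By scaling and shrinking $U$, we may assume that $x\in V$ and $U\subset V\setminus\{x\}$. Choose rationals $\alpha_j\to\alpha$ in $(-2,2)$ with $\Delta_{\alpha_j}>0$. Let $\delta_j^*>0$ be such that Proposition~\ref{prop-branch} applies to all dyadic $\delta\le\delta_j^*$, with parameters $\alpha_j$, $\zeta=1/j$ and $M=j$.

\medskip\noindent\emph{The root.}
Take a disc centered on $\partial\cB_s(x)$ whose closure lies in $U$. For every small dyadic $\rho_0$, this disc contains a nearest-neighbor path in $\rho_0\Z^2$ along which $\operatorname{dist}(\cdot,\cB_s(x))$ passes from above $2\rho_0$ to below $\rho_0$. Each step changes this distance by at most $\rho_0$. So the path contains a point $z_0$ such that $(z_0,\rho_0)$ is a Whitney pair. We take $\rho_0\le\min(\delta_1^*,2^{-9})$, and small enough that $\overline{B_{10\rho_0}(z_0)}\subset U$.

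\medskip\noindent\emph{The tree.}
Given $\rho_n=2^{-m}$, let $j_n$ be the largest $j\le\sqrt m$ with $2^{-\lceil m/j\rceil}\le\delta_j^*$. Put $\delta_n=2^{-\lceil m/j_n\rceil}$ and $\rho_{n+1}=\delta_n\rho_n$. Then
\[
\rho_n\ge\delta_n^{j_n},\qquad j_n\to\infty,\qquad\delta_n\to0,\qquad\rho_{n+1}=\rho_n^{1+o(1)} .
\]
Apply Proposition~\ref{prop-branch} to each pair of generation $n$, with index $j_n$ and $\delta=\delta_n$. By keeping one residue class modulo $100\rho_{n+1}\Z^2$, we can give each pair exactly
\[
\big\lceil10^{-4}\delta_n^{-\Delta_{\alpha_{j_n}}+1/j_n}\big\rceil=\delta_n^{-\Delta_\alpha+o(1)}
\]
children at mutual distances at least $100\rho_{n+1}$. By induction, generation $n$ consists of $\rho_n^{-\Delta_\alpha+o(1)}$ points at mutual distances at least $100\rho_n$. The discs $\overline{B_{10\rho_n}(z_n)}$ are nested along each branch $(z_n)$.

Let $\mathcal P\subset U$ be the set of limits of branches, equipped with the uniform measure on branches. A disc of radius $t\in[\rho_{n+1},\rho_n]$ meets at most one disc of generation $n$. Its mass is therefore at most $\rho_n^{\Delta_\alpha+o(1)}=t^{\Delta_\alpha+o(1)}$. The mass distribution principle gives $\dE\mathcal P\ge\Delta_\alpha$.

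\medskip\noindent\emph{The limit points.}
Let $w=\lim z_n\in\mathcal P$. The $z_n$ lie outside $\cB_s(x)$ and their distances to it tend to $0$, so $w\in\partial\cB_s(x)$. Summing the first inequality in \eqref{eq-child} gives $h_{\rho_n}(z_n)=(\alpha+o(1))\log(1/\rho_n)$. By \eqref{eq-mod} and $\rho_{n+1}=\rho_n^{1+o(1)}$, it follows that $w\in\cT^\alpha$.

The second inequality in \eqref{eq-child} gives
\[
\diam_DB_{\rho_{n+1}}(w)\le\delta_n^{-1}\lambda_{\rho_n}(z_n)=\rho_{n+1}^{\chi_\alpha+o(1)} .
\]
Hence $\diam_DB_t(w)\le t^{\chi_\alpha+o(1)}$ as $t\to0$. The matching lower bound follows from (a). So $w\in\widehat\cT^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-thick}(i), lower bounds]
Let $Y=S_E(x)\cap\cT^\alpha\cap\widehat\cT^\alpha$. By Proposition~\ref{prop-lower} and Lemma~\ref{lem-convert}, $\dQ(Y\cap S_s(x))\ge\Delta_\alpha/\chi_\alpha$ for \emph{every} $s\in E$. This settles the case $\beta=0$.

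If $\beta>0$, take $0<q<\Delta_\alpha/\chi_\alpha$ and $0<\beta'<\beta$. Eilenberg's inequality \cite[2.10.25]{Fed}, applied to the $1$-Lipschitz function $D(x,\cdot)$ and the arbitrary set $Y$, states that
\[
\int^*\mathcal H_D^q(Y\cap S_s(x))\,d\mathcal H^{\beta'}(s)\le C\,\mathcal H_D^{q+\beta'}(Y).
\]
Here $\mathcal H$ denotes Hausdorff measure and $\int^*$ the upper integral. The integrand is infinite on $E$, and $\mathcal H^{\beta'}(E)>0$. Thus $\dQ Y\ge\Delta_\alpha/\chi_\alpha+\beta$. Lemma~\ref{lem-convert} gives the Euclidean bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-ball} and~\ref{thm-sets}, lower bounds]
For the Euclidean dimension, take $\alpha=(1-\beta)\xi$ in Theorem~\ref{thm-thick}(i). Then $\Delta_\alpha\ge2-\xi Q>0$ by (F4), and
\[
\Delta_\alpha+\beta\chi_\alpha=2-(1-\beta)\xi Q+(1-\beta)^2\xi^2/2 .
\]
For the quantum dimension, take $\alpha=\gamma$. Then $\chi_\gamma=(2-\gamma^2/2)/d_\gamma$, so $\Delta_\gamma=(d_\gamma-1)\chi_\gamma>0$. The statement about $U\cap\partial\cB_s(x)$ follows from Proposition~\ref{prop-lower} and Lemma~\ref{lem-convert}, with $\alpha=\xi$ and $\alpha=\gamma$.
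\end{proof}

\appendix
\section{Review of estimates for the field and the metric}\label{app}

\subsubsection*{Results from the literature}

\begin{enumerate}
\item[(F1)] \cite[Theorem 1.9]{DFGPS}. Let $U$ be a connected open set, and let $K_1,K_2\subset U$ be disjoint connected compact sets which are not singletons. Then $D(K_1,K_2;U)$ has finite moments of all real orders. By joining crossings of finitely many overlapping rectangles, the infimal length of a loop in a fixed annulus has all positive moments.

\item[(F2)] \cite[Theorem 1.7 and Lemma 3.20]{DFGPS}. There is $c>0$ such that, with probability $1-O(t^c)$, we have $D(u,v)\le|u-v|^c$ for all $u,v\in\D$ with $|u-v|\le t$.

\item[(F3)] \cite[Theorem 1.1 and Proposition 2.4]{AFS}; the second statement goes back to \cite{GMS}. Let $K$ be compact. Almost surely, the LQG area satisfies $\nu_\gamma(\cB_R(y))=R^{d_\gamma+o(1)}$ as $R\to0$, uniformly in $y\in K$. For each $\zeta\in(0,1)$, w.s.h.p.\ as $t\to0$, every $D$-ball in $K$ of Euclidean diameter $t'\le t$ contains a Euclidean disc of radius $(t')^{1+\zeta}$.

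\item[(F4)] \cite{Ang}. We have $d_\gamma\ge2+\gamma^2/2$. Equivalently $\xi Q\le1$, and so $\xi<1/2$.

\item[(F5)] \cite{HMP}, with local absolute continuity. For fixed $\alpha\in(-2,2)$ and a fixed nonempty open set $U$, a.s.\ $\dE(U\cap\cT^\alpha)=2-\alpha^2/2$.

\item[(F6)] A special case of \cite[Lemma 3.1]{GM20}. For each $a>0$ there are $p<1$ and $C$ with the following property. Fix $v\in\C$ and $r>0$, and let $r_j=16^{-j}r$. Suppose that each event $E_j$ is determined by $h|_{\A_{r_j,9r_j}(v)}$ modulo additive constant, and has probability at least $p$. Then the probability that none of $E_1,\dots,E_n$ occurs is at most $Ce^{-an}$.

\item[(F7)] \cite{DS} and \cite[Theorems 2.11 and 2.12]{RV}. For $a\in[0,2)$, the measures $\ep^{a^2/2}e^{ah_\ep(z)}dz$ converge a.s.\ along dyadic $\ep$ to a measure $\nu_a$. Adding a continuous function $g$ to $h$ multiplies $\nu_a$ by $e^{ag}$. The variable $t^{-2-a^2/2}e^{-ah_t(z)}\nu_a(B_t(z))$ has the law of $\nu_a(\D)$, whose moments of all orders in $(-\infty,4/a^2)$ are finite. This variable is a function of $(h-h_t(z))|_{B_t(z)}$. If $B_t(z)\subset\D$, it is therefore independent of $h_t(z)$, which is a centered Gaussian with variance $\log(1/t)$.
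\end{enumerate}

\subsubsection*{A regularity event}

Let $\cR(\ep,\eta)$ be the event that the following hold for all $z\in B_{10}(0)$ and $r\in[\ep,1]$.
\begin{enumerate}[(a)]
\item We have $D(\partial B_r(z),\partial B_{2r}(z))\ge\ep^\eta\lambda_r(z)$. There are a loop in $\A_{r,2r}(z)$ and a path from $\partial B_r(z)$ to $\partial B_{32r}(z)$, each of length at most $\ep^{-\eta}\lambda_r(z)$.
\item We have $|h_r(z)-h_{r'}(z')|\le\eta\log(1/\ep)$ whenever $|z-z'|\le100r$ and $r/100\le r'\le100r$.
\item The open $D$-ball of radius $e_r(z)$ around $z$ contains a Euclidean disc of radius $\ep^\eta r$.
\end{enumerate}

\begin{lem}\label{lem-reg}
For each $\eta\in(0,1)$, the event $\cR(\ep,\eta)$ holds w.s.h.p.\ as $\ep\to0$.
\end{lem}
\begin{proof}
Consider the oscillation of $h_{r'}(z')$ over $|z'-z|\le400r$ and $r'\in[r/400,400r]$. Its law does not depend on $z$ or $r$, and it has a Gaussian tail by the Borell--TIS inequality. A union bound over a net of polynomially many pairs $(z,r)$ gives (b).

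For (a), apply (F1) and Markov's inequality, after scaling, to a polynomial net of slightly thinner or wider annuli. Then use (b) to pass from the net to all $(z,r)$.

The ball in (c) has Euclidean diameter between $r$ and $2r$, and it grows with $r$. Apply (F3) with $t=\ep^{\eta/2}$ and $\zeta=\eta/4$ to the ball corresponding to the radius $\min(r,t/2)$.
\end{proof}

By the Borel--Cantelli lemma, a.s.\ for every $\eta$ the event $\cR(\ep,\eta)$ holds for all small $\ep$. We record four further almost sure estimates. They hold uniformly over $z,z'\in\D$, and the errors are as $r\to0$.

Gaussian tail bounds, a union bound over lattice points and dyadic radii, and (b) give
\begin{equation}\label{eq-max}
|h_r(z)|\le(2+o(1))\log(1/r),\qquad\text{hence}\qquad r^C\le\lambda_r(z)\le r^c\quad\text{for small }r,
\end{equation}
where we used $Q>2$. Next, if $r'\le r\le1$ and $|z-z'|\le100r$, then $h_r(z)-h_{r'}(z')$ has variance at most $C\log(2r/r')$. The same union bound and the Gaussian tail of the oscillation therefore give a finite random $\Xi$ such that, for all such $z,z',r,r'$,
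\begin{equation}\label{eq-mod}
|h_r(z)-h_{r'}(z')|\le\Xi\sqrt{\log(2/r')\log(2r/r')}.
\end{equation}
Joining the loops and crossings of (a) at the radii $2^{-j}r$ gives
\begin{equation}\label{eq-chain}
e_r(z)\le\sum_{j\ge1}(2^{-j}r)^{-o(1)}\lambda_{2^{-j}r}(z).
\end{equation}
Finally, for fixed $a$, the negative moments in (F7), a union bound and (b) give
\begin{equation}\label{eq-gmc}
\nu_a(B_r(z))\ge r^{2+a^2/2+o(1)}e^{ah_r(z)} .
\end{equation}

\subsubsection*{Distances near thick points}

For $\alpha\in[-2,2]$, $0<\eta<\xi(Q-2)$ and $n\in\mathbb N$, let
\begin{equation}\label{eq-Tn}
T(\alpha,\eta,n)=\{w\in V:|h_t(w)-\alpha\log(1/t)|\le\tfrac\eta5\log(1/t)+n\text{ for all }t\in(0,1]\}.
\end{equation}
By (a), \eqref{eq-chain} and $\xi<1/2$, the following hold for all small $t$, uniformly over $w$ in this set:
\begin{equation}\label{eq-Tdist}
t^{\chi_\alpha+\eta/5}\le e_t(w)\le t^{\chi_\alpha-\eta/5},\qquad
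\A_{t,2t}(w)\text{ contains a loop of length at most }t^{\chi_\alpha-\eta/5}.
\end{equation}
The next lemma is known for fixed $\alpha$ and Borel sets \cite{GP,Pfe}. We include the short proof because we need all $\alpha$ at once.

\begin{lem}\label{lem-convert}
Almost surely, $\dE Y=\chi_\alpha\dQ Y$ for all $\alpha\in[-2,2]$ and all $Y\subset\cT^\alpha$.
\end{lem}
\begin{proof}
Let $w,w'\in T(\alpha,\eta,n)$, with $t=|w-w'|$ small. Geodesics from $w$ to $\partial B_{4t}(w)$ and from $w'$ to $\partial B_{5t}(w')$ both meet every loop in $\A_{2t,4t}(w)$. Also $D(w,w')\ge e_t(w)$. So \eqref{eq-Tdist} gives
\[
t^{\chi_\alpha+\eta}\le D(w,w')\le t^{\chi_\alpha-\eta}.
\]
The sets $T(\alpha,\eta,n)$, $n\in\mathbb N$, cover $V\cap\cT^\alpha$. Use countable stability and let $\eta\to0$. Scaling extends the result from $V$ to $\C$.
\end{proof}

\end{document}
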